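\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\varepsilon}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\EQ}{\mathrm{EQ}}

\title{Directed $k$ Disjoint Shortest Paths\\ in Time $n^{O(k\sqrt{\log k})}$ and Space $n^{O(k)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $k$ disjoint shortest paths problem, $k$ terminal pairs of a graph are to be joined by
shortest paths that share no vertex. For directed graphs Amiri recently obtained the running
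time $n^{O(k^2)}$, and Lochet, Ramanujan and Saurabh sketched $n^{O(k\log k)}$. We give a
deterministic algorithm that runs in time $f(k)\,n^{O(k\sqrt{\log k})}$ and uses space
$f(k)\,n^{O(k)}$. It handles digraphs with positive lengths and undirected graphs with
non-negative lengths. The space bound comes from a hierarchy of regions, each containing only
$O(k)$ pieces of the solution. The time bound comes from joining many regions at once by an
algebraic method that does not enumerate the arcs between them.
\end{abstract}

\section{Introduction}\label{sec:intro}

An instance of the \emph{$k$ disjoint shortest paths problem} ($k$-DSPP) consists of a digraph
$G=(V,A)$ on $n$ vertices, lengths $\ell\colon A\to\R_{\ge0}$, and pairs
$(s_1,t_1),\dots,(s_k,t_k)$ of $2k$ distinct terminals. A \emph{solution} is a family of
vertex-disjoint paths $P_1,\dots,P_k$ in which $P_i$ is a shortest $s_i$--$t_i$ path of $G$.

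Amiri~\cite{Amiri} solved the problem for positive lengths in time $f(k)\,n^{6k^2-4k-1}$. He asked
whether the exponent can be lowered to $O(k\log k)$ or to $O(k)$, and suggested cells with $O(k)$
path pieces as a way to do so. Lochet, Ramanujan and Saurabh~\cite{LRS} sketch an algorithm in
which both the running time and the size of the table are $n^{O(k\log k)}$. We improve both
bounds. Let $G_0$ denote the spanning subgraph of $G$ formed by the arcs of length zero.

\begin{theorem}[main theorem]\label{thm:main}
There is a deterministic algorithm for $k$-DSPP, $k\ge2$, on digraphs with positive lengths that
finds a solution, or reports that there is none, in
\[
  \text{time}\quad f(k)\,n^{O(k\sqrt{\log k})}
  \qquad\text{and space}\quad f(k)\,n^{O(k)},
\]
where $f$ is computable. The same holds for non-negative lengths if $G_0$ is acyclic or symmetric.
Lengths are only added, subtracted and compared.
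\end{theorem}

Some hypothesis on $G_0$ is needed: if all lengths vanish, the problem is NP-hard for
$k=2$~\cite{FHW}. For an undirected graph, viewed as a symmetric digraph, the hypothesis always
holds. So we also cover edges of length zero, which are excluded in~\cite{Amiri}.

\begin{corollary}\label{cor:undirected}
The bounds of Theorem~\ref{thm:main} hold for undirected graphs with non-negative lengths.
\end{corollary}

The line graph reductions of~\cite{Amiri} give the next statement; see Section~\ref{sec:remarks}.

\begin{corollary}\label{cor:edge}
For positive lengths, the bounds of Theorem~\ref{thm:main} hold for arc-disjoint shortest paths in
digraphs and for edge-disjoint shortest paths in undirected graphs.
\end{corollary}

\paragraph{The two exponents.} The exponent of our space bound has the same order as that of the
classical algorithm for acyclic digraphs~\cite{FHW}. It rests on Theorem~\ref{thm:hierarchy}, which
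achieves $O(k)$ pieces per region by allowing more general regions than boxes and splits into many
parts. The exponent of our time bound is asymptotically smaller than the treewidth of a union of
$k$ shortest paths, which can be $\Omega(k\log k)$~\cite{CFH}. We do not reach time $n^{O(k)}$,
and our constants are large, so the result says nothing new about small~$k$ with positive lengths.

\subsection{Previous work}

\paragraph{Disjoint shortest paths.} The problem is due to Eilam-Tzoreff~\cite{ET}, who solved it
for two pairs in undirected graphs. The case of two pairs was later settled for undirected graphs
with zero lengths~\cite{GKW,KS} and for digraphs~\cite{BK}. For undirected graphs with unit lengths,
Lochet~\cite{Lochet} proved polynomiality for every fixed $k$, and Bentert et al.~\cite{BNRZ}
lowered the exponent and proved W[1]-hardness. The directed problem for fixed $k$ was solved in
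three preprints of November 2026~\cite{Amiri,CQW,LRS}. From~\cite{Amiri,LRS} we take the embedding
of the vertices in $\R^k$ and the choice of cuts by averaging. Our table entries, which list
colored boundary arcs, follow~\cite{LRS}, as does the idea of splitting these arcs evenly.

\paragraph{Partitioning.} Section~\ref{sec:hierarchy} adapts four known tools. They are the random
partition of C\u{a}linescu, Karloff and Rabani~\cite{CKR}, a form of which also appears
in~\cite{LRS}; the uncrossing step of min-max partitioning~\cite{ST,Bansal}; stable committees from
voting theory~\cite{CJMW,JMW}; and decompositions of space into boxes with one hole~\cite{Arya}.

\paragraph{Sparse constraint systems.} Subexponential algorithms for counting the solutions of
sparse constraint systems were announced in October 2026, in the refutations of the Exponential
Time Hypothesis~\cite{OpenAI,Claude}. Section~\ref{sec:networks} belongs to this line of work.
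In particular, recovering a value from low-order Taylor coefficients of a polynomial deformation
is an existing technique; see, for example,~\cite[Section~6.5]{CMZ}. The role of the concentration
of Hamming weights is similar to that in~\cite{AW}. We need a saving of $\sqrt{\log\mu}$ in the
exponent, where $\mu$ measures how small the constraints are, and we need it in small space. We
prove this from scratch in Theorem~\ref{thm:network}. No theorem of these manuscripts is used,
and we claim no priority for Theorem~\ref{thm:network} as a statement about constraint systems.

\subsection{Organization}

Section~\ref{sec:sketch} is an informal overview, and Section~\ref{sec:prelim} introduces
potentials and grids. The hierarchy is built in Section~\ref{sec:hierarchy}.
Section~\ref{sec:networks} contains the algebraic part and can be read by itself.
Section~\ref{sec:algorithm} combines the two, and Section~\ref{sec:remarks} discusses what remains.

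\section{The argument in brief}\label{sec:sketch}

\paragraph{Regions with few pieces.} Place each vertex at its vector of distances from the
sources. Inside a cube of radius $R$ each solution path has length at most $2R$, so a ball of
random radius of order $R$ is crossed by $O(k)$ solution arcs. We cover the boundary of a region
by such balls, none of which contains too much of it. Uncrossing makes the balls disjoint and
keeps each boundary at $O(k)$. Hence boundaries never need to exceed $O(k)$.

\paragraph{Thin splits.} Up to $O(k\log k)$ arcs may run between the parts of one split. We sort the
parts into tiers. Few arcs join different tiers, and if a tier contains many arcs, then each of its
parts meets only a tiny fraction of them. A directed path can pass through many balls while
covering almost no distance, so a volume argument does not give the last property. We get it by
letting short stretches of the paths vote on the centers of the balls.

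\paragraph{Short descriptions.} All cuts of one split lie on a few regular grids, and a grid is
described by $O(\log n)$ bits. To stop the grids from piling up, we cut the current region into
boxes with one hole and mark the solution arcs that this severs. After $O(\log k)$ further splits
every part contains only $O(k)$ marked arcs. At that point we can afford the cut, and the old grids
are no longer needed.

\paragraph{Joining the parts.} Choosing the arcs between the parts is a constraint problem in which
every bit is a wire shared by two table lookups. We place the parts at random points of a
$K$-dimensional cube and group the wires into gadgets. A determinant identity writes each gadget as
a short sum of terms. Across an average coordinate cut, every term has the rank of a mere
$O(1/\sqrt K)$ fraction of its wires. So each term can be cut cheaply in some coordinate, and we
recurse. For the largest tier $K$ is of order $\log k$, which turns $k\log k$ into $k\sqrt{\log k}$.

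\section{Preliminaries}\label{sec:prelim}

Logarithms are binary, $O(\cdot)$ hides absolute constants, and $f$ stands for a computable
function that may change between occurrences. We assume that $G$ has no loops or parallel arcs and
that all distances $d_i=d(s_i,t_i)$ are finite. We also assume that $k$ exceeds a sufficiently large
absolute constant, which is arranged by adding pairs joined by isolated arcs of length~$1$.

\subsection{Potentials and points}

A \emph{potential} is a function $\varphi\colon V\to\R$ with $\varphi(v)-\varphi(u)\le\ell(u,v)$ for
every arc $(u,v)$. Minima and maxima of potentials are potentials, and so is a potential plus a
constant. The functions
\[
  F_i(v)=\min\{d(s_i,v),d_i\}\qquad(i=1,\dots,k)
\]
are potentials. Let $D_i$ be the set of arcs with $F_i(v)-F_i(u)=\ell(u,v)$. Since
$F_i(t_i)-F_i(s_i)=d_i$, an $s_i$--$t_i$ path is shortest exactly when all its arcs are in $D_i$.

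Put $\pi(v)=(F_1(v),\dots,F_k(v))$ and $\|u-v\|=\max_j|F_j(u)-F_j(v)|$. A \emph{point class} is a
maximal set of vertices with the same image under $\pi$. A \emph{cube} is a set
$Q(z,R)=\{v\in V:\|v-z\|\le R\}$. A \emph{box} is a set $\{v\in V:a_j<F_j(v)\le b_j\text{ for all }j\}$,
where infinite bounds are allowed.

Until the end of Section~\ref{sec:hierarchy} we fix a solution $P_1,\dots,P_k$. Let $\delta(U)$ be
the set of solution arcs with exactly one end in $U$. The \emph{trace} of $P_i$ on a cube is its
subpath from its first to its last vertex in the cube.

\begin{lemma}\label{lem:basic}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $P_i$ meets a point class, it does so in one subpath, of length zero.
\item The trace of $P_i$ on $Q(z,R)$ has length at most $2R$. At most two other arcs of $P_i$ have
an end in the cube.
\item Let $P$ be a path of length at most $\Lambda$, let $\varphi$ be a potential, and let $r$ be
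uniform in an interval of length $\theta$. The expected number of arcs of $P$ with exactly one end
in $\{\varphi\le r\}$ is at most $2\Lambda/\theta+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The length of a subpath of $P_i$ is the increase of $F_i$ along it. This gives (b). It also shows
that a subpath with both ends in one class has length zero. Every $F_j$ is non-increasing along
such a subpath, hence constant, which gives (a). In (c), an arc $e$ leaves the set with probability
at most $\ell(e)/\theta$, and $P$ enters the set at most once more than it leaves it.
\end{proof}

\subsection{Grids}

\begin{definition}[grids]\label{def:grid}
A \emph{grid} is a triple $(z,z',r)$ with $z,z'\in V$, $R=\|z-z'\|>0$ and $r\in\R$. We call $z$ its
\emph{center}, $R$ its \emph{scale} and $r$ its \emph{offset}. Its \emph{levels} in coordinate $j$
are the numbers in
\[
  \bigl(F_j(z)+r+(R/k)\mathbb Z\bigr)\cap\bigl[F_j(z)-4R,\;F_j(z)+4R\bigr].
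\]
The \emph{cells} of a list of grids are the boxes into which $V$ is divided by all tests
$F_j(v)\le\lambda$, where $\lambda$ is a level in coordinate $j$ of one of the grids.

The \emph{frame} of a grid is the box between its lowest and highest levels. Its \emph{tiles} are
its cells inside the frame and, as one further tile, the complement of the frame. A set $X$ is
\emph{carved} by a list of grids if membership of $v$ in $X$ depends only on the tiles that
contain~$v$.
\end{definition}

A frame contains $Q(z,3R)$ and is contained in $Q(z,4R)$. A carved set is a union of cells, and
every cell is a union of point classes. Call a grid \emph{tame} if at most $k^6$ solution arcs
have an end in $Q(z,80kR)$ and join two different cells of the grid.

\begin{lemma}\label{lem:tame}
If $r$ is uniform in an interval of length at least $R/k$, then $(z,z',r)$ is tame with probability
at least $1-1/k$.
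\end{lemma}

\begin{proof}
First let the interval have length $h=R/k$. Each trace on $Q(z,80kR)$ has length at most $160k^2h$.
In a fixed coordinate, an arc $e$ passes upwards over at most $\ell(e)/h$ levels in expectation. A
trace passes each of the at most $8k+1$ levels downwards at most once more than upwards. So the
expected number of arcs to be counted is at most $k\bigl(2+k(320k^2+8k+1)\bigr)=O(k^4)$, and
tameness fails with probability $O(k^{-2})$. The levels depend only on $r$ modulo $h$, so for a
longer interval this bound at most doubles.
\end{proof}

\section{The hierarchy}\label{sec:hierarchy}

\begin{definition}[regions, splits and patterns]\label{def:region}
A \emph{region} is a non-empty intersection of a box with a union of cells of a list of at most $k$
grids. A \emph{split} of a region $U$ is a partition of $U$ into at least two regions, each of which
is the intersection of $U$ with a union of cells of one common list of at most $k$ grids.

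The \emph{pattern} of a partition is the directed multigraph on its parts that has one edge for
every solution arc between two different parts. A multigraph is \emph{thin} if one can delete at
most $\gamma k\sqrt{\log k}$ edges so that every remaining connected component has, for some
integer $\mu$ with $2\le\mu\le k$,
\[
  \text{at most }\gamma k\sqrt{\log k\cdot\log\mu}\text{ edges}
  \quad\text{and}\quad\text{maximum degree at most }k/\mu .
\]
Directions are ignored here, and $\gamma\ge2$ is an absolute constant fixed in
Lemma~\ref{lem:split}.
\end{definition}

Regions and splits do not depend on the solution, so the algorithm can enumerate them.

\begin{theorem}[hierarchy]\label{thm:hierarchy}
For every solution there is a finite rooted tree of regions such that
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item the root is $V$, and the children of each inner node form a split of it;
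\item $|\delta(U)|\le 32000\,k$ for every node $U$;
\item the pattern of the split at each inner node is thin;
\item in each leaf, all solution vertices belong to one point class.
\end{enumerate}
\end{theorem}

\subsection{Two tools}

The first tool is a weak form of a theorem on stable committees~\cite{CJMW,JMW}. Each of finitely
many voters ranks a finite non-empty set of candidates, with ties allowed. A candidate \emph{beats}
a set $M$ for a voter who strictly prefers it to every member of $M$.

\begin{lemma}[committees]\label{lem:committee}
For every integer $t\ge1$ there is a non-empty set $M$ of at most $t^2$ candidates such that each
candidate beats $M$ for at most a $3/t$ fraction of the voters.
\end{lemma}

\begin{proof}
Draw $t+1$ candidates independently from any one distribution. For a given voter, the first beats
the others with probability at most $1/(t+1)$. By the minimax theorem there is therefore a
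distribution $\mathcal D$ on $t$-tuples such that every fixed candidate beats a sample of
$\mathcal D$, for a random voter, with probability at most $1/t$.

Call a candidate \emph{strong} for a voter if it beats a sample of $\mathcal D$ for this voter with
probability more than $1/2$. Each candidate is strong for at most a $2/t$ fraction of the voters.
Let $M$ be the union of $t$ independent samples. If some candidate that is not strong for a voter
beats $M$, then so does the voter's favorite among such candidates. This has probability at most
$2^{-t}\le1/t$. Choose $M$ so that it happens for at most a $1/t$ fraction of the voters.
\end{proof}

The second tool is the random partition of~\cite{CKR}, analyzed along a directed path as
in~\cite{LRS}. Let $H(a)=1+\frac12+\dots+\frac1a$ and $H(0)=0$.

\begin{lemma}[random partition]\label{lem:ckr}
Let $\varphi_c$, $c\in M$, be potentials and let $P$ be a path of length at most $\Lambda$. Choose
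$r$ uniformly in an interval of length $\theta$, and independently order $M$ at random. Assign to
each vertex $v$ the first $c$ with $\varphi_c(v)\le r$, if there is one. The expected number of arcs
of $P$ whose ends receive two different elements is at most $(2\Lambda/\theta+1)H(|M|)$.
\end{lemma}

\begin{proof}
Let $M_r(v)=\{c:\varphi_c(v)\le r\}$. Fix $r$ and an arc $e=(u,v)$, and let $a,b,i$ be the sizes of
$M_r(u)$, $M_r(v)$ and their intersection. If the ends receive different elements, then the first
element of one of the two sets is outside the intersection. This has probability at most
\[
  \bigl(H(a)-H(i)\bigr)+\bigl(H(b)-H(i)\bigr)=2\bigl(H(a)-H(i)\bigr)+\bigl(H(b)-H(a)\bigr).
\]
The last bracket telescopes along $P$ to at most $H(|M|)$. The intersection contains
$M_{r-\ell(e)}(u)$, so $H(a)-H(i)\le g(r)-g(r-\ell(e))$ for $g(r)=H(|M_r(u)|)$. As $g$ is
non-decreasing with values in $[0,H(|M|)]$, the integral of this difference over $r$ is at most
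$\ell(e)H(|M|)$. Divide by $\theta$ and sum over the arcs.
\end{proof}

\subsection{The splitting lemma}

\begin{lemma}[splitting]\label{lem:split}
Let $U\subseteq V$, and let $W$ be a non-empty multiset of at most $k^8$ vertices of $U$, at most
half of which lie in any one point class. Then $U$ has a partition such that
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item each part contains at most $\frac{15}{16}|W|$ elements of $W$;
\item the pattern is thin and has maximum degree at most $1000k$;
\item each part is the intersection of $U$ with a set carved by one common list of at most
$\log^2k$ tame grids.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The core.} Let $R$ be least such that a cube $Q(z,R)$ with $z\in W$ contains more than half
of $W$. Then $R>0$, and $R=\|z-z'\|$ for some $z'\in W$. All grids in this proof use these $z,z'$,
so we may speak of tame offsets. For $r\in(R,3R)$ the box
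\[
  C=\{v:\ r-4R<F_j(v)-F_j(z)\le r\text{ for all }j\}
\]
lies between $Q(z,R)$ and $Q(z,3R)$. Traces are taken on $Q(z,3R)$ and have length at most $6R$.
The box is the difference of two sets $\{\varphi\le r\}$, for the potentials $\max_j(F_j-F_j(z))$
and $\min_j(F_j-F_j(z))+4R$. By Lemma~\ref{lem:basic}, the mean of $|\delta(C)|$ is at most
$(7+7+2)k$. Fix a tame $r$ with $|\delta(C)|\le32k$. One part is $U\setminus C$, which contains less
than half of $W$. It remains to partition $U'=U\cap C$. For $X\subseteq U'$ let $\partial(X)$ be the
number of solution arcs between $X$ and $U'\setminus X$. All these arcs lie on the traces.

\emph{Candidates.} Let $W'=W\cap C$. Write $w\to w'$ if $F_j(w')-F_j(w)<R$ for all $j$. Call
$w\in W'$ \emph{heavy} if $w\to w'$ for more than $\frac{15}{16}|W|$ elements $w'\in W'$, and
\emph{light} otherwise. We claim that at least $\frac5{16}|W|$ elements are light. This is clear if
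none is heavy. Suppose that $y\ge1$ elements are heavy; then $|W'|>\frac{15}{16}|W|$. By the
minimality of $R$, at least $y(y-|W|/2)$ ordered pairs of heavy elements have $\|w-w'\|\ge R$. For
each such pair $w\to w'$ or $w'\to w$ fails, so there are at most $2y|W|/16$ of them. Thus
$y\le\frac58|W|$, and the claim follows.

For each light $w$, round every $F_j(w)$ up to a number $c_j\in F_j(z)+(R/k)\mathbb Z$. The vectors
$c$ so obtained are the \emph{candidates}. For a candidate $c$ and a non-empty set $M$ of
candidates define the potentials
\[
  \varphi_c(v)=\max_j\bigl(F_j(v)-c_j\bigr),\qquad \varphi_M(v)=\min_{c\in M}\varphi_c(v).
\]
If $c$ comes from $w$, then $\varphi_c(w)\le0$, and $\varphi_c(w')\le R/2$ implies $w\to w'$. So
$C\cap\{\varphi_c\le R/2\}$ contains at most $\frac{15}{16}|W|$ elements of $W$. For every $r$, all
sets $C\cap\{\varphi_c\le r\}$ are carved by the grid of $C$ and the grid with offset $r$.

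\emph{Tiers.} Put $j_s=4\lceil\sqrt{\log k}\rceil\cdot16^{s-1}$, and let $S$ be least with
$j_S\ge4\log k$. Then $j_S\le64\log k$ and $2^S=O(\log^{1/8}k)$. Define
\[
  \theta_1=R/10,\quad \rho_1=3R/10,\qquad
  \theta_s=2^{s-S}R/40,\quad \rho_s=\rho_{s-1}-4\theta_s\quad(2\le s\le S).
\]
Then $\rho_S\ge R/10$ and $\theta_s\ge R/k$ for all $s$.

Let $M_S$ be the set of all candidates. For $2\le s\le S$ we elect $M_{s-1}$ as follows. For a vertex
$v$ of a trace let $\tau(v)$ be the length of the trace up to $v$. Along a trace, $\tau-\varphi$ is
non-decreasing for every potential $\varphi$. The voters are the pairs $(i,x)$ with $1\le i\le k$
and integer $0\le x\le6R/\theta_s$. Voter $(i,x)$ ranks a candidate $c$ by the first vertex on the
trace of $P_i$ at which
\begin{equation}\label{eq:vote}
  \tau-\varphi_c\ \ge\ (x-2)\theta_s-\rho_s .
\end{equation}
Earlier is better, and never is worst. Let $M_{s-1}$ be given by Lemma~\ref{lem:committee} with
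$t=2^{j_{s-1}}$. In this way $|M_s|\le4^{j_s}$ for all $s\le S$.

\emph{A first labeling.} The \emph{labels} are $0$, of tier $0$, and the pairs $(s,c)$ with
$c\in M_s$, of tier $s$. Given a labeling of $U'$, consider the solution arcs inside $U'$ whose ends
have different labels. Such an arc has weight $1/\sqrt{j_s}$ if both labels have the same tier
$s\ge2$, and weight $1$ otherwise. Let $\Psi$ be the total weight.

For each $s\ge1$ choose $r_s$ uniformly in $[\rho_s,\rho_s+\theta_s]$ and order $M_s$ at random.
Give $v$ the label $(s,c)$, where $s$ is least with $\varphi_{M_s}(v)\le r_s$ and $c$ is the first
member of $M_s$ with $\varphi_c(v)\le r_s$. If there is no such $s$, give $v$ the label $0$.

An arc between two tiers crosses some set $\{\varphi_{M_s}\le r_s\}$. By Lemma~\ref{lem:basic}(c)
there are $O(\sum_skR/\theta_s)=O(k2^S)$ such arcs in expectation. By Lemma~\ref{lem:ckr}, the
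expected number of arcs between different labels of tier $s$ is $O(kj_sR/\theta_s)$. For $s\ge2$
we have $\sqrt{j_s}\,R/\theta_s=40\cdot2^{s-S}\sqrt{j_S}$. Therefore
\[
  \mathbb E\,\Psi=O\Bigl(k2^S+kj_1+k\sqrt{j_S}\sum_{s=2}^S2^{s-S}\Bigr)=O\bigl(k\sqrt{\log k}\bigr).
\]
Fix an outcome in which $\Psi=O(k\sqrt{\log k})$ and all offsets $r_s$ are tame.

\emph{Envelopes.} For each label we choose an \emph{envelope} $X\subseteq U'$ of the following form.
\[
\begin{array}{lll}
 0: & X=\{v\in U':\varphi_{M_S}(v)>r\}, & r\in[0,R/10];\\[2pt]
 (1,c): & X=\{v\in U':\varphi_c(v)\le r\}, & r\in[4R/10,R/2];\\[2pt]
 (s,c),\ s\ge2: & X=\{v\in U':\varphi_c(v)\le r,\ \varphi_{M_{s-1}}(v)>r+2\theta_s\},
   & r\in[\rho_s+\theta_s,\rho_s+2\theta_s].
\end{array}
\]
For every permitted $r$, the envelope contains all vertices that the first labeling gave this
label. In the last line this holds because $r_s\le r$ and $r+2\theta_s\le\rho_{s-1}\le r_{s-1}$. Every
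envelope contains at most $\frac{15}{16}|W|$ elements of $W$: the first misses all light elements,
and the others lie in sets $\{\varphi_c\le R/2\}$.

Let $r$ be uniform in its interval. In tiers $0$ and $1$, Lemma~\ref{lem:basic}(c) gives
$\mathbb E\,\partial(X)\le121k$. Now let $s\ge2$. The \emph{stretch} of voter $(i,x)$ is the subpath
of the trace of $P_i$ on which $x\theta_s\le\tau<(x+1)\theta_s$. Suppose that a vertex $v$ of this
stretch lies in $X$ for some permitted $r$. Then $\varphi_c(v)\le\rho_s+2\theta_s$ and
$\varphi_{M_{s-1}}(v)>\rho_s+3\theta_s$. So \eqref{eq:vote} holds at $v$ for $c$. For every member of
$M_{s-1}$ it fails at $v$, and by monotonicity also before $v$. Hence $c$ beats $M_{s-1}$ for this
voter. There are at most $7kR/\theta_s$ voters, so at most $21k(R/\theta_s)2^{-j_{s-1}}$ stretches
can meet $X$. Each of them contributes at most $3+3+2$ to $\mathbb E\,\partial(X)$: three for each
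of the two conditions defining $X$, by Lemma~\ref{lem:basic}(c), and two for the arcs that enter and
leave the stretch.

Put $\kappa_0=\kappa_1=484k$ and $\kappa_s=672k(R/\theta_s)2^{-j_{s-1}}$ for $s\ge2$. By Markov's
inequality and Lemma~\ref{lem:tame}, a random $r$ \emph{serves} a given label of tier $s$ with
probability at least $1/2$, meaning that $\partial(X)\le\kappa_s$ and that the one or two offsets
used by $X$ are tame. A tier has at most $k^8$ labels, so some $\lfloor8\log k\rfloor+1$ values of $r$
serve all of them. Fix the envelopes accordingly. So far we have used $O(S\log k)\le\log^2k$ tame
grids, and we use no others.

\emph{Uncrossing.} Consider the labelings of $U'$ that are determined by the tiles of these grids
and in which each vertex lies in the envelope of its label. The first labeling is one of them.
Take one with minimum $\Psi$. Its non-empty label classes, and $U\setminus C$ if it is non-empty,
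are the parts. They satisfy (S1) and (S3).

Let $Y$ be a label class of tier $s$, with envelope $X$. Every arc counted by $\partial(Y)$ has
weight at least $\omega$, where $\omega=1$ for $s\le1$ and $\omega=1/\sqrt{j_s}$ for $s\ge2$. Suppose
that we give all of $X$ the label of $Y$. At least $\partial(Y)-\kappa_s$ of these arcs lie inside
$X$ and lose their weight. Only the arcs counted by $\partial(X)$ can gain weight, at most $1$ each.
By minimality, $\omega(\partial(Y)-\kappa_s)\le\kappa_s$.

For $s\le1$ this gives $\partial(Y)\le968k$. For $s\ge2$ put $\mu_s=2^{j_{s-1}/4}$, an integer between
$2^{\sqrt{\log k}}$ and $k$. Then
\[
  \partial(Y)\le(1+\sqrt{j_s})\kappa_s=O(k\log k)\cdot\mu_s^{-4}\le k/\mu_s .
\]
Adding the at most $32k$ arcs of $\delta(C)$, all degrees are at most $1000k$.

Finally, delete from the pattern the arcs of $\delta(C)$ and the arcs of weight $1$. These are at
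most $32k+\Psi$ edges. Each remaining component with an edge lies within one tier $s\ge2$. It has
maximum degree at most $k/\mu_s$ and at most $\Psi\sqrt{j_s}=8\Psi\sqrt{\log\mu_s}$ edges. Since
$\Psi=O(k\sqrt{\log k})$, the pattern is thin for a large enough absolute constant $\gamma$.
\end{proof}

\subsection{Forgetting old grids}

A \emph{shell} is a box, or a box minus the frame of a tame grid.

\begin{lemma}[shells]\label{lem:shell}
Given a box $B$ and $p\le k$ tame grids, $B$ can be partitioned into shells so that
\begin{enumerate}[label=\textup{(\alph*)}]
\item each shell lies within one tile of each of the given grids;
\item each shell is the intersection of $B$ with a union of cells of one common list of at most
$4p$ grids;
\item at most $4pk^6$ solution arcs join different shells.
\end{enumerate}
\end{lemma}

\begin{proof}
For $p=0$ take $B$ itself. For $p\ge1$ we use induction to build the partition with a list of at
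most $4p-2$ tame grids. Each listed grid is used for cutting only inside the cube that appears in
the definition of its tameness. This gives (b) and (c).

Let the given grids have centers $z_t$ and scales $R_t$. Choose $z,z'$ in the union of their frames
with $R=\|z-z'\|$ maximum. Then $R>0$, because a frame contains both defining vertices of its grid.
Take a tame grid $(z,z',r)$, with frame $\Phi$. All given frames lie in $\Phi$, so the shell
$B\setminus\Phi$ satisfies (a). It remains to partition the box $B\cap\Phi$.

\emph{Case 1: $R_t\ge R/(16k)$ for some $t$.} Then $\Phi\subseteq Q(z_t,5R)\subseteq Q(z_t,80kR_t)$.
Apply induction to $B\cap\Phi$ and the other $p-1$ grids. Intersect the resulting shells with the
cells of grid $t$; the intersections are again shells. The list has $2$ grids if $p=1$, and at most
$2+4(p-1)-2$ otherwise.

\emph{Case 2: $R_t<R/(16k)$ for all $t$.} Choose $j$ with $|F_j(z)-F_j(z')|=R$. The intervals
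$[F_j(z_t)-4R_t,F_j(z_t)+4R_t]$ have total length less than $R/2$. By Lemma~\ref{lem:tame} there is a
$\lambda$ strictly between $F_j(z)$ and $F_j(z')$, outside all these intervals, for which the grid
$(z,z',\lambda-F_j(z))$ is tame. Cut $B\cap\Phi$ by the test $F_j\le\lambda$. Every given frame lies
on one side, and each side has at least one frame. Apply induction to each of the two boxes with
the grids on its side; the box misses the frames of the other grids. The list has at most
$2+(4p-4)$ grids.
\end{proof}

\subsection{Construction and termination}

\begin{proof}[Proof of Theorem~\ref{thm:hierarchy}]
All sets below are unions of point classes. Call $U$ \emph{calm} if $|\delta(U)|\le31000k$.

A \emph{round} starts with a calm set and a partition of it whose pattern is thin and has maximum
degree at most $1000k$. Every part $U'$ then has $|\delta(U')|\le32000k$. If $U'$ is not calm, we apply
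Lemma~\ref{lem:split} to it, with $W$ the multiset of the ends in $U'$ of the arcs of $\delta(U')$. This
is allowed, since by Lemma~\ref{lem:basic}(a) a point class contains at most $2k$ of these ends. The
new parts have at most $\frac{15}{16}\cdot32000k+1000k=31000k$ boundary arcs. So a round ends with
calm sets.

Call a calm set \emph{fresh} if it is the intersection of a box with a set carved by at most
$\log^4k$ tame grids. The root $V$ is fresh. A fresh set that satisfies (H4) becomes a leaf. Every
other fresh set $U$ is decomposed into smaller fresh sets as follows.

Apply Lemma~\ref{lem:shell} to the box and the grids of $U$. By (a), each shell is contained in $U$
or disjoint from it. \emph{Mark} the solution arcs that join two different shells; there are fewer
than $k^8$ of them. Then do the following.
\begin{enumerate}
\item Run a round on $U$, using Lemma~\ref{lem:split} with $W$ consisting of two solution vertices
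from different point classes. All resulting sets are proper subsets of $U$.
\item While a current set contains both ends of more than $2k$ marked arcs, run a round on it, using
Lemma~\ref{lem:split} with $W$ the multiset of the tails of these arcs. A marked arc leaves the
point class of its tail, so each class contains at most $k$ elements of $W$.
\item Run a round on each current set, using its partition by the shells. This pattern has at most
$2k$ edges and is thin. A partition with only one part is omitted.
\end{enumerate}
By (S1), step 2 takes $O(\log k)$ rounds along any branch. So the applications of
Lemma~\ref{lem:split} along a branch introduce $O(\log^3k)$ tame grids. Every set that occurs is
therefore a region, and every partition is a split, by (S3) or Lemma~\ref{lem:shell}(b).

A final set is the intersection of a shell contained in $U$ with sets carved by the new grids. Its
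description needs the box of the shell, at most one grid for the hole, and the $O(\log^3k)$ new
grids. It does not need the grids of $U$, so it is fresh. Since the fresh sets shrink strictly, the
process ends. The tree of all sets that occurred satisfies (H1)--(H4).
\end{proof}

\section{Evaluating networks}\label{sec:networks}

A \emph{network} over a field $\F$ is a loopless multigraph, whose vertices and edges we call
\emph{nodes} and \emph{wires}, together with a function for each node. This function maps
assignments of signs $\pm1$ to the wires at the node into $\F$. The \emph{value} of the network is
the sum, over all assignments of signs to all wires, of the product of the node functions.

\begin{theorem}\label{thm:network}
Let $\mu\ge2$ be an integer and $\F$ a field of characteristic other than $2$. Consider a network
without isolated nodes that has at most $B$ wires and maximum degree at most $B/\mu$. Its value can
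be computed deterministically with $f(\mu)\,2^{O(B/\sqrt{\log\mu})}$ operations and calls to the node
functions, storing $f(\mu)B^{O(1)}$ bits and field elements.
\end{theorem}

\subsection{The antipodal gadget}

Let $N$ be a multiple of $2^K$. For every \emph{corner} $x\in\{0,1\}^K$ and $1\le i\le N/2^K$ take
two variables $\alpha_{x,i},\beta_{x,i}\in\{\pm1\}$. Let $\bar x$ be the corner opposite to $x$. The
\emph{gadget} is the function $\EQ(\alpha,\beta)$ that is $1$ if $\alpha_{x,i}=\beta_{\bar x,i}$ for all
$x,i$, and $0$ otherwise. It thus consists of $N$ wires.

For a function $T$ of these variables and $1\le a\le K$, let $\rk_a(T)$ be the least number of
products that sum to $T$, where each product multiplies a function of the variables at corners with
$x_a=0$ by a function of the variables at corners with $x_a=1$. Note that $\log\rk_a(\EQ)=N$ for
every~$a$.

\begin{lemma}[gadget]\label{lem:gadget}
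For every $K\ge1$ one can compute an $N$ and a decomposition of $\EQ$ into a sum of at most $2^{N/K}$
non-zero functions $T$, each satisfying
\[
  \sum_{a=1}^K\log\rk_a(T)=O\bigl(N\sqrt K\bigr).
\]
\end{lemma}

\begin{proof}
We use $N\times N$ matrices indexed by the pairs $(x,i)$. A Kronecker product of $K$ matrices of size
$2\times2$ acts on $x$ and leaves $i$ unchanged. For a set $J$ of integers let $E_J$ be the diagonal
projection onto the indices whose Hamming weight $|x|$ is in $J$, and write $E_j=E_{\{j\}}$. Let
$\Pi$ be the permutation matrix of $x\mapsto\bar x$, and let $D_\alpha,D_\beta$ be the diagonal
matrices of the variables. Then
\[
  \EQ=\prod_{x,i}\frac{1+\alpha_{x,i}\beta_{\bar x,i}}2=2^{-N}\det(I+D_\alpha\Pi D_\beta\Pi).
\]
We deform $\Pi$ into a matrix of polynomials. The functions $T$ will be coefficients of the
deformed determinant.

\emph{A sequence of bases.} Let $L=\lfloor\frac12\log K\rfloor$, and take indeterminates $\eps_{a,t}$
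for $1\le a\le K$ and $1\le t\le L$. We call $t$ the \emph{stage} of $\eps_{a,t}$. Put
$X_{a,0}=\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$. If
$X_{a,t-1}=\left(\begin{smallmatrix}p&q\\r&s\end{smallmatrix}\right)$, put
\[
  X_{a,t}=X_{a,t-1}\begin{pmatrix}1&0\\(\eps_{a,t}-1)\,r/s(0)&1\end{pmatrix}\ \ (t\text{ odd}),
  \qquad
  X_{a,t}=X_{a,t-1}\begin{pmatrix}1&(\eps_{a,t}-1)\,q/p(0)\\0&1\end{pmatrix}\ \ (t\text{ even}).
\]
Here $p(0)$ and $s(0)$ are constant terms. The determinant is always $-2$, so the inverses have
polynomial entries too. An odd step keeps $q$ and multiplies $r$ by $1+(\eps_{a,t}-1)s/s(0)$, which
has constant term zero. An even step keeps $r$ and treats $q$ in the same way. From the first step
on we have $r(0)=0$ and hence $p(0)s(0)=-2$, so the definition makes sense. The \emph{$a$-order} of
a polynomial is the least total degree of its monomials in $\eps_{a,1},\dots,\eps_{a,L}$. We have
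shown that
\begin{equation}\label{eq:order}
  \text{both off-diagonal entries of $X_{a,t}$ have $a$-order at least $\lfloor t/2\rfloor$.}
\end{equation}
Let $X_t=X_{1,t}\otimes\dots\otimes X_{K,t}$. The columns of $X_{a,0}$ are eigenvectors of the swap
$\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ with eigenvalues $1$ and $-1$, so
$\Pi=\sum_j(-1)^jX_0E_jX_0^{-1}$.

\emph{The deformation.} For $0\le t\le L$ let $\mathcal J_t$ be the partition of $\{0,\dots,K\}$ into
consecutive intervals of $w_t=2^{L-t}$ integers, the last possibly shorter. These partitions are
nested, and $\mathcal J_L$ consists of singletons. For $J\in\mathcal J_t$ put
$Y_{t,J}=X_tE_JX_t^{-1}$, and write $Y_t(j)$ for the matrix $Y_{t,J}$ with $j\in J$. Define
\begin{align*}
  \Pi_t&=\sum_{j=0}^K(-1)^j\,Y_0(j)\cdots Y_{t-1}(j)\;X_tE_jX_t^{-1}\;Y_{t-1}(j)\cdots Y_0(j),\\
  \Theta_t&=2^{-N}\det(I+D_\alpha\Pi_tD_\beta\Pi_t).
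\end{align*}
Then $\Pi_0=\Pi$ and $\Theta_0=\EQ$, and $\Theta_t$ involves only the stages up to $t$. Setting the
indeterminates of stage $t$ to $1$ turns $X_t$ into $X_{t-1}$. It therefore turns $\Pi_t$ into
$\Pi_{t-1}$ and $\Theta_t$ into $\Theta_{t-1}$.

\emph{Degrees.} For $t\ge1$ write $X_t=X_{t-1}Z$. Then
$Z^{\pm1}=\bigotimes_a\bigl(I\pm(\eps_{a,t}-1)u_a\sigma\bigr)$, where the $u_a$ involve only earlier
stages and $\sigma$ is the same off-diagonal matrix unit for all $a$. For $j\in J\in\mathcal J_{t-1}$,
\[
  Y_{t-1}(j)\,X_tE_jX_t^{-1}\,Y_{t-1}(j)=X_{t-1}\bigl(E_JZE_jZ^{-1}E_J\bigr)X_{t-1}^{-1}.
\]
Expand $Z$ and $Z^{-1}$. A term with $b$ factors of the form $\eps_{a,t}-1$ changes the Hamming weight
by exactly $b$, since all its copies of $\sigma$ move in the same direction. Between the two copies
of $E_J$ it vanishes unless $b<w_{t-1}$. So in the indeterminates of stage $t$, the entries of
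$\Pi_t$ have degree less than $w_{t-1}$, and $\Theta_t$ has degree at most $2Nw_{t-1}$.

Consequently $\Theta_{t-1}$ is the sum of the coefficients in $\Theta_t$ of the stage-$t$ monomials of
degree at most $2Nw_{t-1}$. Apply this for $t=1,\dots,L$ in turn. With $T_\nu$ denoting the
coefficient of the monomial $\eps^\nu$ in $\Theta_L$, we get
\begin{equation}\label{eq:decomposition}
  \EQ=\sum_\nu T_\nu,\qquad\text{summed over all $\nu$ with }
  \sum_a\nu_{a,t}\le2Nw_{t-1}\text{ for every }t .
\end{equation}
Each such $\nu$ has total degree at most $4N\sqrt K$. There are at most $(4N\sqrt K+1)^{KL}$
monomials of at most this degree. Choose $N$ so large that this number is at most $2^{N/K}$.

\emph{Off-diagonal blocks.} Fix $a$, and divide the indices into two \emph{sides} according to
$x_a$. Write the factor $a$ first, and use primes for matrices on the other $K-1$ factors. With
$e=\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$ and $J$ an interval,
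\[
  E_J=I\otimes E'_{J-1}+e\otimes\bigl(E'_{\max J}-E'_{\min J-1}\bigr).
\]
Conjugate by $X_t$. The first summand stays block diagonal. Each off-diagonal entry of
$X_{a,t}\,e\,X_{a,t}^{-1}$ is a multiple of an off-diagonal entry of $X_{a,t}$. By~\eqref{eq:order},
each of the two off-diagonal blocks of $Y_{t,J}$ is therefore a sum of
\[
  \frac N{2^K}\left[\binom{K-1}{\max J}+\binom{K-1}{\min J-1}\right]
\]
terms $\lambda uv^{\mathsf T}$. Here $u,v$ are vectors of polynomials, and the polynomial $\lambda$ has
$a$-order at least $\lfloor t/2\rfloor$. By unimodality, the sum of $\binom{K-1}j$ over one residue
class of $j$ modulo $w_t$ is $O(2^K/w_t+2^K/\sqrt K)$. So all $J\in\mathcal J_t$ together contribute
$O(2^tN/\sqrt K)$ terms.

\emph{Expanding the determinant.} Put $\widetilde Y_{L,\{j\}}=(-1)^jY_{L,\{j\}}$. For $t<L$ put
$\widetilde Y_{t,J}=Y_{t,J}\bigl(\sum_{J'}\widetilde Y_{t+1,J'}\bigr)Y_{t,J}$, where $J'$ runs over the
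intervals of $\mathcal J_{t+1}$ inside $J$. Then $\Pi_L=\sum_{J\in\mathcal J_0}\widetilde Y_{0,J}$. Thus
$-D_\alpha\Pi_LD_\beta\Pi_L$ is given by a formula of matrix sums and products in which each $Y_{t,J}$
occurs at most four times.

We turn the formula into a determinant as in~\cite{Valiant}. Represent it by a series-parallel
acyclic digraph whose arcs carry the occurrences of the matrices, with their signs, so that the
formula is the sum over all source--sink paths of the product along the path. Identify the source
with the sink, and let $\mathcal A$ be the resulting block adjacency matrix. On the other vertices
$I-\mathcal A$ is unitriangular, and taking the Schur complement gives
$2^N\Theta_L=\det(I-\mathcal A)$.

Divide the rows and columns of $I-\mathcal A$ into sides according to $x_a$ as well. Then
\[
  I-\mathcal A=\mathcal M+\sum_g\lambda_gu_gv_g^{\mathsf T},
\]
where $\mathcal M$ is block diagonal and each of its two blocks involves only the variables
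$\alpha,\beta$ of its side. Each $u_g$ and each $v_g$ is supported on a single side, and
$\lambda_g,u_g,v_g$ do not involve $\alpha,\beta$. For each $t$ there are $O(2^tN/\sqrt K)$ indices $g$
coming from the matrices $Y_{t,J}$, and for them $\lambda_g$ has $a$-order at least
$o_g=\lfloor t/2\rfloor$. For a set $S$ of indices, let $\mathcal U_S$ and $\mathcal V_S$ have the
columns $u_g$ and $v_g$, $g\in S$. By multilinearity,
\[
  \det(I-\mathcal A)=\sum_S(-1)^{|S|}\prod_{g\in S}\lambda_g\cdot
  \det\begin{pmatrix}\mathcal M&\mathcal U_S\\ \mathcal V_S^{\mathsf T}&0\end{pmatrix}.
\]
After a permutation of rows and columns that depends only on $S$, the last matrix is block diagonal,
with one possibly rectangular block for each side. Hence every summand is zero or a product of two
polynomials in $\eps$, each involving the variables $\alpha,\beta$ of one side only.

\emph{Ranks.} Fix $\nu$ from~\eqref{eq:decomposition} and let $\nu_a=\sum_t\nu_{a,t}$. Only sets $S$
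with $\sum_{g\in S}o_g\le\nu_a$ contribute to $T_\nu$. Their number is at most
\[
  16^{\nu_a}\prod_g\bigl(1+16^{-o_g}\bigr)
  \le16^{\nu_a}\exp\Bigl(\sum_{t\ge0}4^{1-t}\,O\bigl(2^tN/\sqrt K\bigr)\Bigr)
  =2^{4\nu_a+O(N/\sqrt K)}.
\]
Each such $S$ contributes one product for every divisor of $\eps^\nu$, so at most $2^{N/K}$ products.
If $T_\nu\neq0$, then $\log\rk_a(T_\nu)\le4\nu_a+O(N/\sqrt K)$. Sum over $a$ and use
$\sum_a\nu_a\le4N\sqrt K$.
\end{proof}

\subsection{Recursive evaluation}

\begin{proof}[Proof of Theorem~\ref{thm:network}]
Let $K=\lfloor(\log\mu)/30\rfloor$ and $\Delta=B/\mu$. If $K=0$, summing over all $2^B$ assignments is
fast enough. Otherwise take $N$ from Lemma~\ref{lem:gadget}. If $\Delta<N$, then $B\le f(\mu)$ and we
again sum directly. So assume $N\le\Delta$. Compute once the functions $T$ of the lemma, and by
Gaussian elimination an expression of each $T$ as a sum of $\rk_a(T)$ products, for every $a$.

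We evaluate recursively networks with at most $B'$ wires and maximum degree at most $\Delta$,
starting with $B'=B$. Isolated nodes are scalar factors. If $B'<\sqrt\mu\,\Delta=B/\sqrt\mu$, we sum
directly. Otherwise we proceed in three steps.

\emph{Placing the nodes.} Orient the wires arbitrarily. A \emph{position} is an element of
$\{1,\dots,8\}^K$, so there are $M=64^K$ ordered pairs of positions, and $\sqrt\mu\ge8M^2$. Place
the nodes at independent uniform positions, and let $n_{pq}$ be the number of wires from $p$ to
$q$. Its mean is at most $B'/M$. Wires without a common node behave independently, so
\[
  \mathbb E\sum_{p,q}(n_{pq}-\mathbb E\,n_{pq})^2\le2B'\Delta\le\Bigl(\frac{B'}{2M}\Bigr)^2 .
\]
The sum expands into terms that depend on at most four nodes each. The method of conditional
expectations therefore finds, in time $f(\mu)B^{O(1)}$, a placement with $n_{pq}\le3B'/(2M)$ for all
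$p,q$.

\emph{Inserting gadgets.} For each ordered pair $(p^0,p^1)$ of positions take
$c=\lceil3B'/(2MN)\rceil$ gadgets, and put their corner $x$ at the position
$p^x=(p^{x_1}_1,\dots,p^{x_K}_K)$. For fixed $x$ the map $(p^0,p^1)\mapsto(p^x,p^{\bar x})$ is a
bijection. So the gadgets offer exactly $cN\ge n_{pq}$ wires from $p$ to $q$. In total they have
$cMN\le3B'/2+M\Delta\le2B'$ wires.

Assign every wire of the network to a gadget wire of its own between the same positions. Replace it
by two wires, which join its tail to the variable $\alpha_{x,i}$ and its head to the variable
$\beta_{\bar x,i}$ of this gadget wire. Fix the unused gadget variables to $1$. The value of the
network is unchanged.

\emph{Cutting.} Expand every gadget by Lemma~\ref{lem:gadget}. This gives at most $2^{2B'/K}$
summands. In each summand, the sum of $\log\rk_a(T)$ over all gadgets and all $a$ is $O(B'\sqrt K)$.
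Choose $a$ for which the sum over the gadgets is $O(B'/\sqrt K)$, and expand each $T$ into its
$\rk_a(T)$ products. Altogether we get $2^{O(B'/\sqrt K)}$ summands.

In each of them, every gadget has become two nodes of degree at most $N\le\Delta$. Give these nodes
the symbols $p^0_a$ and $p^1_a$, and give every old node the $a$-th entry of its position. Every wire
now joins two nodes with the same symbol. So the summand is the product of the values of eight
networks. Each has at most $2\cdot(M/8)\cdot3B'/(2M)\le B'/2$ wires, and we evaluate them
recursively.

The recursion has depth at most $\log\mu$, and $B'$ is halved at each level. The total work is
\[
  f(\mu)\,B^{O(1)}\,2^{B/\sqrt\mu}\prod_{i\ge0}2^{O(2^{-i}B/\sqrt K)}
  \le f(\mu)\,2^{O(B/\sqrt{\log\mu})}.
\]
The summands are generated one at a time, which gives the bound on space.
\end{proof}

\section{The algorithm}\label{sec:algorithm}

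\subsection{Enumerating regions}

\begin{lemma}\label{lem:count}
All regions and all their splits can be listed in time $f(k)\,n^{O(k)}$. Every split has at most
$f(k)$ parts.
\end{lemma}

\begin{proof}
There are at most $(n+1)^{2k}$ boxes. For fixed $z,z'$ it suffices to consider offsets
$r\in[0,R/k)$. As $r$ varies, the cells change only at $r=0$ and when a level passes one of the $kn$
values $F_j(v)$. So $O(kn^3)$ grids represent all possibilities. After scaling the lengths by $2k$,
these offsets and the midpoints between them are found by additions, subtractions and comparisons.
A list of at most $k$ grids has at most $(8k^2+k+1)^k$ cells. Hence it yields only $f(k)$ unions of
cells and $f(k)$ partitions of a given region.
\end{proof}

\subsection{The table}

A \emph{colored arc} is a pair $(e,i)$ with $e\in D_i$. A set of colored arcs is \emph{proper at}
$v$ if its members incident with $v$ are as follows.
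\begin{itemize}
\item For $v=s_i$ there is exactly one; it leaves $v$ and has color $i$.
\item For $v=t_i$ there is exactly one; it enters $v$ and has color $i$.
\item For any other $v$ there are none, or one entering and one leaving, of the same color.
\end{itemize}

An \emph{entry} is a pair $(U,\sigma)$, where $U$ is a region and $\sigma$ is a set of at most
$32000k$ colored arcs, each with exactly one end in $U$. A \emph{routing} for the entry is a set of
colored arcs that is proper at every vertex of $U$ and consists of $\sigma$ and arcs with both ends
in $U$. We process the entries by increasing $|U|$, and declare an entry \emph{true} if one of two
rules applies.

\paragraph{Leaf rule.} The \emph{starts} of color $i$ are $s_i$, if $s_i\in U$, and the heads of the
arcs of color $i$ in $\sigma$ that enter $U$. The \emph{stops} of color $i$ are $t_i$, if $t_i\in U$,
and the tails of those that leave $U$. Both are counted with multiplicity. The rule applies if each
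color has either no start and no stop or exactly one of each, and if for some point class
$Z\subseteq U$ the starts can be joined to their stops by disjoint paths in $G_0[Z]$. Paths with one
vertex are allowed.

For positive lengths $G_0$ has no arcs and the test is immediate. If $G_0$ is acyclic, we use the
algorithm of Fortune, Hopcroft and Wyllie~\cite{FHW}, which finds $k$ disjoint paths between given
pairs of an acyclic digraph in time $f(k)n^{O(k)}$. If $G_0$ is symmetric, we use the algorithm of
Robertson and Seymour~\cite{RS}, which does the same for undirected graphs in time $f(k)n^{O(1)}$.

\paragraph{Split rule.} Consider a split $U_1,\dots,U_p$ of $U$ and a thin loopless directed
multigraph on its parts. A \emph{filling} assigns to each edge, say from $U_a$ to $U_b$, a colored arc
from $U_a$ to $U_b$. Let $\sigma_a$ be the set of arcs of $\sigma$ and of the filling that have an end
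in $U_a$. The filling is \emph{good} if all $(U_a,\sigma_a)$ are true entries. The rule applies if some
split and some thin multigraph admit a good filling.

\subsection{Correctness}

\begin{lemma}[soundness]\label{lem:sound}
Every true entry has a routing, and a routing for $(V,\emptyset)$ contains a solution.
\end{lemma}

\begin{proof}
An arc of length zero inside a point class belongs to every $D_i$. So under the leaf rule, $\sigma$
and the arcs of the paths, with their colors, form a routing. Under the split rule, take the union
of routings for the entries $(U_a,\sigma_a)$, which exist by induction. An arc of this union between
two parts comes from the filling and lies in the routings of both parts. Hence the union is proper
at every vertex of $U$, and its arcs with exactly one end in $U$ form $\sigma$.

In a routing for $(V,\emptyset)$, follow color $i$ from $s_i$. No vertex repeats, and the walk can
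end only at $t_i$. It uses arcs of $D_i$, so it is a shortest path. The $k$ paths are disjoint
because no vertex meets two colors.
\end{proof}

\begin{lemma}[completeness]\label{lem:complete}
If there is a solution, then $(V,\emptyset)$ is true.
\end{lemma}

\begin{proof}
Color the arcs of $P_i$ with $i$ and take the tree of Theorem~\ref{thm:hierarchy}. By (H2),
$(U,\delta(U))$ is an entry for every node $U$. At a leaf it is true by the leaf rule, because of
(H4) and Lemma~\ref{lem:basic}(a). At an inner node, the children form a split with a thin pattern.
By induction, the solution arcs between the children are a good filling of this pattern.
\end{proof}

\subsection{Time, space and proof of the main theorem}

\begin{lemma}\label{lem:filling}
Given an entry, a split, a thin multigraph and the table for all smaller regions, we can find a good
filling, or determine that there is none, in time $f(k)\,n^{O(k\sqrt{\log k})}$ and additional space
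$f(k)\,n^{O(1)}$.
\end{lemma}

\begin{proof}
Find by exhaustive search a set of at most $\gamma k\sqrt{\log k}$ edges that witnesses thinness. Try
all ways to fill these edges, one after another. For each of them, the remaining components can be
filled independently. A component without edges needs one table lookup.

Consider a component with edges, and let $\mu$ be its parameter from Definition~\ref{def:region}.
Encode colored arcs by $b=\lceil\log(kn^2)\rceil$ signs, and replace each edge by $b$ wires. The
function of the node $U_a$ is $1$ if its wires encode colored arcs between the prescribed parts and
the resulting $(U_a,\sigma_a)$ is a true entry. Otherwise it is $0$. Over the integers, the value of
this network is the number of ways to fill the component.

The network has at most $B=\lceil b\gamma k\sqrt{\log k\cdot\log\mu}\,\rceil$ wires and maximum degree
at most $bk/\mu\le B/\mu$. Its value lies between $0$ and $2^B$, so it is non-zero exactly when it is
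non-zero modulo one of the first $B$ odd primes. For each of these primes,
Theorem~\ref{thm:network} needs
\[
  f(\mu)\,2^{O(B/\sqrt{\log\mu})}\le f(k)\,n^{O(k\sqrt{\log k})}
\]
operations and lookups. To find a filling, fix the signs one at a time by restricting a node
function, always keeping the value non-zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute the functions $F_i$ by Dijkstra's algorithm. By Lemma~\ref{lem:count} there are
$f(k)n^{O(k)}$ entries, each with $f(k)n^{O(k)}$ splits, and each split carries at most $f(k)$ thin
multigraphs. The leaf rule takes time $f(k)n^{O(k)}$ per entry. With Lemma~\ref{lem:filling} we thus
fill the table in time $f(k)n^{O(k\sqrt{\log k})}$ and space $f(k)n^{O(k)}$. By
Lemmas~\ref{lem:sound} and~\ref{lem:complete}, the entry $(V,\emptyset)$ gives the answer.

To obtain the paths, keep one witness for each true entry and follow the witnesses from
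$(V,\emptyset)$. This visits a tree whose at most $n$ leaves partition $V$. It yields a routing, and
hence a solution, as in Lemma~\ref{lem:sound}.
\end{proof}

\section{Remarks and open problems}\label{sec:remarks}

\paragraph{Arc- and edge-disjoint paths.} For positive lengths, Amiri~\cite[Propositions~6.2 and~6.3,
and the proof of Corollary~1.3]{Amiri} transforms an instance of either version, in polynomial time,
into an equivalent directed vertex-disjoint instance. The new instance has $k$ pairs, positive
lengths and at most $kn^2+2k$ vertices, and its solutions translate back in polynomial time.
Applying Theorem~\ref{thm:main} to it proves Corollary~\ref{cor:edge}.

\paragraph{Other arcs of length zero.} Only the leaf rule uses the hypothesis on $G_0$. For arbitrary
non-negative lengths, the algorithm runs within the same bounds if it has an oracle that finds
disjoint paths for at most $k$ pairs in induced subgraphs of $G_0$.

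\paragraph{Open problems.}
\begin{itemize}
\item \emph{Linear exponent.} Can $k$-DSPP be solved in time $f(k)\,n^{O(k)}$? The numbers of entries
and of splits are already of this order. Only Lemma~\ref{lem:filling} exceeds it.
\item \emph{Simpler regions.} Our function $f$ is very large, in part because we enumerate arbitrary
unions of cells. Does Theorem~\ref{thm:hierarchy} hold with a family of only $(kn)^{O(k)}$ regions?
\end{itemize}

\end{document}
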